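\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\nh}{\nabla_H}
\newcommand{\lh}{\Delta_H}
\newcommand{\pz}{\partial_z}
\newcommand{\pt}{\partial_t}
\newcommand{\TT}{\mathcal T}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[Primitive equations: a short proof]{A short proof of global well-posedness for the 3D primitive equations with horizontal viscosity and vertical diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Li and Titi proved that the 3D primitive equations with only horizontal viscosity and only vertical diffusivity are globally well-posed for $v_0\in H^2$ and $T_0\in H^1\cap L^\infty$ with $\nh T_0\in L^q$, $2<q<\infty$, and that $H^2$ regularity of the temperature persists. We give a short, self-contained proof of the full theorem. The main observation is that the $L^2$ estimate for $\pz v$ closes by itself, with no bound on $\|v\|_\infty$ and no estimate on horizontal derivatives beyond the basic energy. One application of maximal regularity for the two-dimensional heat equation then controls a corrected velocity, and the remaining bounds follow one at a time. The proof needs no viscous regularization, no logarithmic Sobolev inequality of limiting or Br\'ezis--Gallouet--Wainger type, and no Gronwall lemma other than the classical one.
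\end{abstract}

\maketitle

\tableofcontents
\allowdisplaybreaks

\section{Introduction}\label{sec1}

Large-scale flows in the ocean and the atmosphere are close to hydrostatic balance, and are commonly modeled by the primitive equations; see Pedlosky \cite{PED}. Since turbulence mixes momentum mainly in the horizontal directions, one is led to drop the vertical viscosity. This paper concerns the system in which, in addition, heat diffuses only vertically:
\begin{gather}
\pt v+(v\cdot\nh)v+w\pz v+\nh p-\lh v+f_0v^\perp=0,\label{1.1}\\
\pz p+T=0,\label{1.2}\\
\nh\cdot v+\pz w=0,\label{1.3}\\
\pt T+v\cdot\nh T+w\pz T-\pz^2T=0.\label{1.4}
\end{gather}
Here $v=(v^1,v^2)$ and $w$ are the horizontal and vertical velocities, $T$ is the temperature, $p$ the pressure, and $f_0$ the constant Coriolis parameter. We write $v^\perp=(-v^2,v^1)$, $\nh=(\partial_x,\partial_y)$ and $\lh=\nh\cdot\nh$.

With full viscosity and diffusivity, weak solutions were constructed by Lions--Temam--Wang \cite{LTW}, and global strong solutions by Cao--Titi \cite{CT07}; see also Kobelkov \cite{KOB} and Kukavica--Ziane \cite{KZ}. Without viscosity, smooth solutions may blow up, as shown by Cao--Ibrahim--Nakanishi--Titi \cite{CINT} and Wong \cite{WONG}. Between these cases, global well-posedness holds with full viscosity and partial diffusivity \cite{CT12,CLT1,CLT2}, and with horizontal viscosity and horizontal diffusivity \cite{CLT3,CLTH1}.

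For (\ref{1.1})--(\ref{1.4}), global well-posedness is due to Cao--Li--Titi \cite{CLT}. Cao--Li--Titi--Wang \cite{CLTW} later lowered the regularity required of the initial velocity. Their argument starts from the solutions given by \cite{CLT} and retains its method for the $H^1$ estimate, and we know of no proof independent of \cite{CLT}. Our purpose is to prove the theorem of \cite{CLT} by a simpler route than either paper.

Let $M=(0,1)^2$ and $\Omega=M\times(-h,h)$. The boundary and initial conditions are
\begin{gather}
v,w,p,T\text{ periodic in }x,y,z;\qquad v,p\text{ even and }w,T\text{ odd in }z,\label{BC}\\
(v,T)|_{t=0}=(v_0,T_0).\label{IC}
\end{gather}
All functions below are periodic. We denote by $\overline f=\frac1{2h}\int_{-h}^hf\,dz$ the vertical mean, and by $\lh^{-1}f$ the solution of $\lh g=f-\int_Mf$ with $\int_Mg=0$. Set
\[
\mathcal Jf=\int_{-h}^zf\,d\xi-\overline{\int_{-h}^zf\,d\xi},\qquad
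\Phi=\mathcal JT,\qquad U=(v,w),\qquad N=U\cdot\nabla v+f_0v^\perp .
\]
By (\ref{1.2}), $p=\pi-\Phi$ with $\pi=\overline p$. The system therefore takes the form
\begin{gather}
\pt v-\lh v+N+\nh\pi=\nh\Phi,\qquad\nh\cdot\overline v=0,\label{V}\\
\pt T+U\cdot\nabla T-\pz^2T=0,\label{T}
\end{gather}
where
\begin{equation}\label{wpi}
w=-\int_{-h}^z\nh\cdot v\,d\xi,\qquad\pi=-\lh^{-1}\nh\cdot\overline N .
\end{equation}
Note that $\nabla\cdot U=0$ and $\overline N=\overline{\nh\cdot(v\otimes v)+f_0v^\perp}$. The surface pressure $p_s$ of \cite{CLT} is $\pi-\Phi|_{z=-h}$, up to a function of time.

We write $\|\cdot\|_r$ and $\|\cdot\|_{r,M}$ for the norms of $L^r(\Omega)$ and $L^r(M)$, and put
\begin{gather*}
[f]_r=\Big(\int_{-h}^h\|f(\cdot,z)\|_{r,M}^2\,dz\Big)^{1/2},\qquad
\|f\|_*^2=\|f\|_2^2+\|\nh f\|_2^2,\\
\|f\|_{H^2}^2=\|f\|_2^2+\|\partial_x^2f\|_2^2+\|\partial_y^2f\|_2^2+\|\pz^2f\|_2^2 .
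\end{gather*}
The last norm is equivalent to the usual one, by periodicity. Function spaces are over $\Omega$ unless indicated otherwise. As in \cite{CLT}, let
\[
u=\pz v,\qquad\eta=\nh\cdot v+\Phi,\qquad\theta=\nh^\perp\cdot v,\qquad\nh^\perp=(-\partial_y,\partial_x).
\]

\begin{definition}\label{def}
A strong solution on $\Omega\times(0,\TT)$ is a pair $(v,T)$ which satisfies (\ref{BC})--(\ref{IC}), solves (\ref{V})--(\ref{wpi}) almost everywhere, and has the regularity
\begin{align*}
&v\in L^\infty(0,\TT;H^2)\cap C([0,\TT];H^1),&&\pt v,\ \nh u,\ \pz T\in L^2(0,\TT;H^1),\\
&T\in L^\infty(0,\TT;H^1\cap L^\infty)\cap C([0,\TT];L^2),&&\pt T\in L^2(0,\TT;L^2),\\
&\nh T\in L^\infty(0,\TT;L^q),&&\eta,\ \theta\in L^2(0,\TT;H^2).
\end{align*}
It is called global if this holds for every finite $\TT$.
\end{definition}

\begin{theorem}[Cao--Li--Titi \cite{CLT}]\label{thm}
Let $2<q<\infty$. Suppose that $v_0$ is even and $T_0$ is odd in $z$, that $\nh\cdot\overline{v_0}=0$, and that
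\[
\mathcal Q:=\|v_0\|_{H^2}+\|T_0\|_{H^1}+\|T_0\|_\infty+\|\nh T_0\|_q<\infty .
\]
Then there is exactly one global strong solution, and it depends continuously on the data, in the sense of (\ref{stab}) below. If moreover $T_0\in H^2$, then, for every finite $\TT$,
\begin{gather*}
T\in L^\infty(0,\TT;H^2)\cap C([0,\TT];H^1),\qquad\pt T\in L^2(0,\TT;H^1),\\
\nh v,\ \pz T\in L^2(0,\TT;H^2).
\end{gather*}
\end{theorem}

The proof in \cite{CLT} goes through two coupled groups of estimates. The first arises from the term $\int_\Omega|v|^2|u|^2$ in the energy inequality for $u$. This term is bounded by means of $\|v\|_\infty$, which is controlled by the logarithm of higher norms. Consequently $\|u\|_2$, $\|u\|_4$, $\|\eta\|_2$ and $\|\theta\|_2$ must be estimated together. The second group couples $\nh\eta$, $\nh\theta$ and $\nabla T$. It uses two further auxiliary unknowns and the Br\'ezis--Gallouet--Wainger inequality, and it treats $q\le4$ and $q>4$ separately. Both groups require a Gronwall lemma with the dissipation inside a logarithm. We remove both couplings, and obtain instead three successive estimates.

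\emph{(a) The vertical derivative.} Because of the horizontal viscosity, $\int_\Omega|v|^2|u|^2$ can be handled with $\sup_z\|v\|_{r,M}$ for a finite $r$. This norm is at most $C\sqrt r\,(1+\|u\|_2)^{1/r}$, which involves no horizontal derivative. With $y=e^4+\|u\|_2^2$ and $r=\log y$, one finds $y'\le Cy\log y$.

\emph{(b) A corrected velocity.} The field $\zeta=v+\nh\lh^{-1}\Phi$ solves a heat equation on each horizontal plane. Step (a) and the basic estimates are enough to close the maximal regularity estimate for it. This bounds $\int[\nh^2\zeta]_q^2\,dt$ from the initial time on, for any $q$, without a prior $H^1$ estimate on $v$.

\emph{(c) The temperature gradient.} Given (b), a quantity $A$ comparable to $1+\|\nh T\|_q^q$ satisfies, in integral form, $A'\le m(t)A\log A$ with $m$ integrable.

All other bounds come from linear Gronwall inequalities. No equation for $\eta$ or $\theta$ is used.

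Several ingredients are borrowed. The bound $\|v\|_r\le C\sqrt r$ is from \cite{CLT3}, in the spirit of Cao--Wu \cite{CW}; we include a proof. Tuning a Lebesgue exponent to a logarithm goes back to Yudovich \cite{YUD}, and also underlies the logarithmic inequalities in \cite{CW,CLT3}. The field $\zeta$ was introduced in \cite{CLT} to split $\nh v$ in the estimate of $\nh T$. We follow that paper in this splitting, in the use of the Beale--Kato--Majda inequality and of the vertical diffusion in (c), and in the uniqueness argument. Applying maximal regularity plane by plane, so as to estimate $\nh T$ before the second order energies, is an idea of \cite{CLTW}, where it is used for $v$, $\eta$ and $\theta$ after the coupled $H^1$ estimate. A construction without artificial vertical viscosity appears, for the velocity equation alone, in Hussein--Saal--Wrona \cite{HSW}. What is new, as far as we know, is the closed estimate (a) and the direct passage from it to (b).

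Section \ref{sec2} lists the tools. Section \ref{sec3} contains the a priori estimates, and Section \ref{sec4} the proof of Theorem \ref{thm}. Local solutions are constructed in Appendix \ref{app}.

\section{Preliminaries}\label{sec2}

From now on $q\in(2,\infty)$ is fixed and $q^*=\frac{2q}{q-2}$, so that $\frac1q+\frac1{q^*}=\frac12$. Note that $[f]_2=\|f\|_2$ and $[f]_2\le[f]_q\le C\|f\|_q$.

\begin{lemma}\label{aniso}
(i) For $2\le r<\infty$, with $C$ bounded when $r$ is bounded,
\begin{equation}\label{GN}
\|f\|_{r,M}\le C\|f\|_{2,M}^{2/r}\|f\|_{H^1(M)}^{1-2/r},\qquad
[f]_r\le C\|f\|_2^{2/r}\|f\|_*^{1-2/r}.
\end{equation}
Moreover,
\begin{equation}\label{GNq}
[\nh f]_{2q}\le C[\nh f]_q^{1-1/q}[\nh^2f]_q^{1/q},\qquad[\nh f]_\infty\le C[\nh^2f]_q .
\end{equation}

(ii) For $1\le r\le\infty$,
\begin{equation}\label{supz}
\sup_z\|f\|_{r,M}\le\int_{-h}^h\Big(\frac{\|f\|_{r,M}}{2h}+\|\pz f\|_{r,M}\Big)dz\le C([f]_r+[\pz f]_r).
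\end{equation}
If $f$ is odd in $z$, only the terms containing $\pz f$ are needed.
\end{lemma}

\begin{proof}
Part (i) consists of the Gagliardo--Nirenberg and Morrey inequalities on $M$, where $\nh f$ has mean zero, followed by H\"older's inequality in $z$. Part (ii) is the fundamental theorem of calculus; an odd periodic function vanishes at $z=-h$.
\end{proof}

Two functions of time will serve as coefficients in the estimates:
\begin{equation}\label{aK}
a=1+\|\nh v\|_2+\|\nh u\|_2+\|\pz T\|_2,\qquad K=a+\|v\|_{W^{1,4}}+[\nh^2v]_q .
\end{equation}

\begin{lemma}\label{prod}
If $w$ is given by (\ref{wpi}), then
\[
\|U\|_\infty+[\nh v]_\infty+\sup_z\|\nh w\|_{q,M}\le CK,\qquad
\|U\cdot\nabla f\|_{H^1}\le CK\|f\|_{H^2}.
\]
In particular, $\|N\|_{H^1}\le CK\|v\|_{H^2}$.
\end{lemma}

\begin{proof}
The first bound follows from $W^{1,4}\subset L^\infty$, (\ref{GNq}) and (\ref{wpi}). Since $\pz w=-\nh\cdot v$,
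\[
\|U\cdot\nabla f\|_{H^1}\le C\Big(\|U\|_\infty\|f\|_{H^2}+\|\nabla v\|_4\|\nabla f\|_4+\sup_z\|\nh w\|_{q,M}\,[\pz f]_{q^*}\Big).
\]
The second bound now follows from $H^1\subset L^4$ and (\ref{GN}).
\end{proof}

We use the Calder\'on--Zygmund theorem: $\nh^2\lh^{-1}$ is bounded on $L^r(M)$ for $1<r<\infty$. Its substitute for $r=\infty$ is the following inequality of Beale--Kato--Majda type \cite{BKM}.

\begin{lemma}\label{bkm}
For $f\in W^{1,q}(M)$,
\[
\|\nh^2\lh^{-1}f\|_{\infty,M}\le C(1+\|f\|_{\infty,M})\log(e+\|\nh f\|_{q,M}).
\]
\end{lemma}

\begin{proof}
We have $\nh^2\lh^{-1}f=-\int_0^\infty\nh^2e^{s\lh}f\,ds$. The standard bounds on the periodic heat kernel give
\[
\|\nh^2e^{s\lh}f\|_{\infty,M}\le Ce^{-s}\min\big\{s^{-\frac12-\frac1q}\|\nh f\|_{q,M},\ s^{-1}\|f\|_{\infty,M}\big\}.
\]
Use the first bound for $s<(e+\|\nh f\|_{q,M})^{-q^*}$, and the second for the remaining $s$.
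\end{proof}

We also use the maximal $L^2_tL^q_x$ regularity of the heat equation; see Hieber--Pr\"uss \cite{HP} and Coulhon--Duong \cite{CD}. It states that, for $t\le\TT$ and $F\in L^2(0,t;L^q(M))$, the periodic solution of $\pt f-\lh f=F$, $f(0)=0$, satisfies
\begin{equation}\label{MR}
\int_0^t\|\lh f\|_{q,M}^2\,ds\le C(q,\TT)\int_0^t\|F\|_{q,M}^2\,ds .
\end{equation}

\begin{lemma}\label{heat}
Let $t\le\TT$, $f\in L^2(0,t;H^3(M))\cap H^1(0,t;H^1(M))$ and $F=\pt f-\lh f$. Then, with $C=C(q,\TT)$,
\[
\|\nh f(t)\|_{q,M}^2+\int_0^t\|\nh^2f\|_{q,M}^2\,ds\le C\|\nh^2f(0)\|_{2,M}^2+C\int_0^t\|F\|_{q,M}^2\,ds .
\]
\end{lemma}

\begin{proof}
The Sobolev inequality and the energy identity give
\[
\int_0^t\|\nh^2e^{s\lh}f(0)\|_{q,M}^2\,ds\le C\int_0^t\|\nh^3e^{s\lh}f(0)\|_{2,M}^2\,ds\le C\|\nh^2f(0)\|_{2,M}^2 .
\]
Apply (\ref{MR}) and the Calder\'on--Zygmund theorem to $f-e^{s\lh}f(0)$. This proves the asserted bound for $\nh^2f$ in $L^2(0,t;L^q(M))$, and hence the same bound for $\pt f$. Finally,
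\[
\frac1q\ddt\|\nh f\|_{q,M}^q=-\int_M\pt f\,\nh\cdot(|\nh f|^{q-2}\nh f),
\]
so that $\ddt\|\nh f\|_{q,M}^2\le C\|\pt f\|_{q,M}\|\nh^2f\|_{q,M}$. Integrate, and use $\|\nh f(0)\|_{q,M}\le C\|\nh^2f(0)\|_{2,M}$.
\end{proof}

\begin{lemma}[Aubin--Lions; Simon {\cite[Corollary 4]{SIM}}]\label{AL}
Let $X_0\subset X_1\subset X_2$ be continuously embedded Banach spaces, the first embedding being compact. A bounded set in $L^\infty(0,\TT;X_0)$ whose time derivatives are bounded in $L^2(0,\TT;X_2)$ is precompact in $C([0,\TT];X_1)$.
\end{lemma}

\section{System with $H^2$ initial data}\label{sec3}

In this section the data are as in Theorem \ref{thm}, and in addition $T_0\in H^2$. We begin with local existence. Its proof, a Galerkin argument independent of the rest of this section, is given in Appendix \ref{app}.

\begin{proposition}\label{local}
There are $t_*\in(0,\infty]$ and a solution of (\ref{BC})--(\ref{wpi}) on $[0,t_*)$ such that, for all $t<t_*$,
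\begin{equation}\label{class}
\begin{gathered}
v,\,T\in L^\infty(0,t;H^2)\cap C([0,t];H^1),\\
\nh v,\ \pz T\in L^2(0,t;H^2),\qquad\pt v,\ \pt T\in L^2(0,t;H^1).
\end{gathered}
\end{equation}
It satisfies $\|T(t)\|_\infty\le\|T_0\|_\infty$ and, with $C=C(h)$,
\begin{equation}\label{uz}
\|\pz u(t)\|_2^2+\int_0^t\|\nh\pz u\|_2^2\,ds\le(1+\|\pz^2v_0\|_2^2)\exp\Big(C\int_0^ta^2\,ds\Big).
\end{equation}
If $t_*<\infty$, then $\int_0^{t_*}K^2\,dt=\infty$.
\end{proposition}

Fix this solution and a finite time $\TT$, and let $I=[0,\min\{\TT,t_*\})$. In the rest of the section, $C$ depends only on $h$, $f_0$, $q$, $\TT$ and an upper bound for $\mathcal Q$. It does not depend on $t_*$, on $\|T_0\|_{H^2}$, or on the exponent $r$ below. By (\ref{class}) and Lemma \ref{prod}, the equations may be differentiated once in space, with every term in $L^2(\Omega\times(0,t))$ for $t\in I$. This justifies the computations that follow.

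\begin{proposition}\label{basic}
The following estimates hold:

(i) $\displaystyle\sup_I\big(\|v\|_2+\|T\|_\infty+\|\Phi\|_\infty\big)+\int_I\big(\|\nh v\|_2^2+\|\pz T\|_2^2\big)dt\le C$;

(ii) $\displaystyle\sup_I\|v\|_r\le C\sqrt r$ for all $r\in[4,\infty)$.
\end{proposition}

\begin{proof}
(i) Testing (\ref{V}) with $v$ and (\ref{T}) with $T$ gives
\begin{equation}\label{energy}
\ddt\|v\|_2^2+\|\nh v\|_2^2\le C\|T\|_2^2,\qquad\ddt\|T\|_2^2+2\|\pz T\|_2^2=0 .
\end{equation}
Together with $\|T\|_\infty\le\|T_0\|_\infty$, this proves (i).

(ii) Put
\[
g=|v|^{r/2},\qquad D_r=\int_\Omega|v|^{r-2}\big(|\nh v|^2+(r-2)\big|\nh|v|\big|^2\big),
\]
so that $\|\nh g\|_2^2\le rD_r$. Testing (\ref{V}) with $|v|^{r-2}v$, we get
\[
\frac1r\ddt\|v\|_r^r+D_r=-\int_\Omega\Phi\,\nh\cdot(|v|^{r-2}v)-\int_\Omega\nh\pi\cdot|v|^{r-2}v .
\]
By the Cauchy--Schwarz inequality, the first term on the right is at most $C\|v\|_r^{r/2-1}\sqrt{rD_r}$. For the second, let $s=\frac{2r}{r+2}$, $s'=\frac{2r}{r-2}$ and $m=\frac{4(r-1)}{r-2}\in(4,6]$. By (\ref{GN}),
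\[
\big\||v|^{r-1}\big\|_{s',M}=\|g\|_{m,M}^{2-2/r}\le C\|g\|_{2,M}^{1-2/r}\|g\|_{H^1(M)} .
\]
Since $\pi$ does not depend on $z$, the second term is at most
\[
C\|\nh\pi\|_{s,M}\|g\|_2^{1-2/r}\|g\|_*\le C\|\nh\pi\|_{s,M}\|v\|_r^{r/2-1}\big(\|v\|_r^{r/2}+\sqrt{rD_r}\big).
\]
Young's inequality now gives
\begin{equation}\label{Lr}
\frac1r\ddt\|v\|_r^r+\frac12D_r\le Cr\big(1+\|\nh\pi\|_{s,M}^2\big)\|v\|_r^{r-2}+\|v\|_r^r .
\end{equation}

We apply (\ref{Lr}) twice. Since $|\overline N|\le C\overline{|v|(1+|\nh v|)}$, formula (\ref{wpi}) and the Calder\'on--Zygmund theorem yield
\[
\|\nh\pi\|_{4/3,M}\le C\|v\|_4(1+\|\nh v\|_2),\qquad\|\nh\pi\|_{2,M}^2\le C(1+D_4).
\]
For $r=4$ we have $s=4/3$, so the first bound, (i) and Gronwall's inequality give $\int_ID_4\,dt\le C$. For general $r$ we have $s<2$, so the second bound shows that $y_r=(1+\|v\|_r^r)^{2/r}$ satisfies
\[
y_r'\le Cr(1+D_4)+2y_r .
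\]
As $y_r(0)\le C(1+\|v_0\|_\infty^2)$, it follows that $y_r\le Cr$ on $I$.
\end{proof}

\subsection{A priori $L^\infty_t(L^2_{\mathbf x})$ estimate on $u=\pz v$}

This is the estimate that decouples the problem.

\begin{proposition}\label{shear}
We have $\sup_I\|u\|_2^2+\int_Ia^2\,dt\le C$.
\end{proposition}

\begin{proof}
The $z$-derivative of (\ref{V}) is
\[
\pt u+U\cdot\nabla u-\lh u+f_0u^\perp=(\nh\cdot v)u-(u\cdot\nh)v+\nh T .
\]
Test with $u$, and move the horizontal derivatives off $v$ and $T$. The right-hand side contributes at most $C\int_\Omega(|v||u|+|T|)|\nh u|$. Hence
\begin{equation}\label{u1}
\ddt\|u\|_2^2+\|\nh u\|_2^2\le C\int_\Omega|v|^2|u|^2+C .
\end{equation}
For every $r\ge4$, inequality (\ref{supz}) applied to $|v|^r$ in $L^1(M)$, together with Proposition \ref{basic}(ii), gives
\begin{equation}\label{slice}
\sup_z\|v\|_{r,M}^r\le\frac1{2h}\|v\|_r^r+r\|v\|_{2r-2}^{r-1}\|u\|_2\le(C\sqrt r)^r(1+\|u\|_2).
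\end{equation}
At a given time, set
\[
y=e^4+\|u\|_2^2,\qquad r=\log y\ge4 .
\]
Then $(1+\|u\|_2)^{1/r}\le y^{1/r}=e$, so that $\sup_z\|v\|_{r,M}^2\le Cr$. We use H\"older's inequality on each plane, then (\ref{GN}) with the exponent $\frac{2r}{r-2}\in(2,4]$, and then Young's inequality:
\[
C\int_\Omega|v|^2|u|^2\le Cr\,[u]_{\frac{2r}{r-2}}^2\le Cr\,\|u\|_2^{2-\frac4r}\|u\|_*^{\frac4r}
\le\frac2r\|u\|_*^2+(Cr)^{\frac r{r-2}}\|u\|_2^2 .
\]
Here $\frac2r\le\frac12$, and $(Cr)^{2/(r-2)}$ is bounded for $r\ge4$. Thus (\ref{u1}) becomes
\[
y'+\tfrac12\|\nh u\|_2^2\le Cy\log y .
\]
In particular $(\log\log y)'\le C$. This bounds $y$, and then $\int_I\|\nh u\|_2^2\,dt$. The other terms of $a$ are covered by Proposition \ref{basic}(i).
\end{proof}

\begin{remark}
The exponent $r$ is chosen only after (\ref{u1}) has been derived, so it is never differentiated in time. The resulting bound involves the data only through $\|(v_0,T_0)\|_\infty$ and $\|\pz v_0\|_2$. The first inequality in (\ref{slice}) appears, for $r=4$, in \cite{CLTW}.
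\end{remark}

\subsection{A priori estimate on $\nh^2\zeta$}

Define
\[
\varpi=\nh\lh^{-1}\Phi,\qquad\zeta=v+\varpi .
\]
Since $\lh\varpi=\nh\Phi$, equation (\ref{V}) reads
\begin{equation}\label{zeta}
\pt\zeta-\lh\zeta=F:=\pt\varpi-N-\nh\pi .
\end{equation}
As $\Phi=\mathcal JT$ is bounded, the Calder\'on--Zygmund theorem and Lemma \ref{bkm} give
\begin{equation}\label{varpi}
\begin{gathered}
{}[\nh\varpi]_{2q}\le C,\qquad[\nh^2\varpi]_q\le C[\nh T]_q,\qquad\|\nh\pt\varpi\|_2\le C\|\pt T\|_2,\\
\|\nh\varpi\|_\infty\le C\log(e+[\nh T]_q).
\end{gathered}
\end{equation}

\begin{proposition}\label{propzeta}
We have $\int_I[\nh^2\zeta]_q^2\,dt\le C$.
\end{proposition}

\begin{proof}
We estimate $[F]_q$. Write (\ref{T}) as $\pt T=-\nh\cdot(vT)+\pz(\pz T-wT)$ and apply $\mathcal J$:
\[
\pt\Phi=-\nh\cdot\mathcal J(vT)+\pz T-wT+\overline{wT}.
\]
The operator $\nh\lh^{-1}$ maps $L^2(M)$ into $H^1(M)\subset L^q(M)$, and $T$ is bounded. Therefore
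\[
[\pt\varpi]_q\le C\big([v]_q+\|\pz T\|_2+\|w\|_2\big)\le Ca .
\]
Next, $[\nh\pi]_q\le C[N]_q$ by (\ref{wpi}), while (\ref{supz}) gives
\begin{align*}
[N]_q&\le\sup_z\|v\|_{2q,M}\,[\nh v]_{2q}+\sup_z\|w\|_{2q,M}\,[u]_{2q}+C[v]_q\\
&\le C\big([v]_{2q}+[u]_{2q}\big)\big(1+[\nh v]_{2q}\big).
\end{align*}
By (\ref{GN}) and Proposition \ref{shear}, $[v]_{2q}+[u]_{2q}\le Ca^{1-1/q}$. By (\ref{varpi}) and (\ref{GNq}),
\[
[\nh v]_{2q}\le C+C[\nh\zeta]_q^{1-1/q}[\nh^2\zeta]_q^{1/q}.
\]
Thus, for every $\sigma>0$,
\begin{align*}
[F]_q^2&\le Ca^2+C\big(a^2[\nh\zeta]_q^2\big)^{1-1/q}[\nh^2\zeta]_q^{2/q}\\
&\le\sigma[\nh^2\zeta]_q^2+C_\sigma a^2\big(1+[\nh\zeta]_q^2\big).
\end{align*}

By (\ref{class}), Lemma \ref{heat} applies to (\ref{zeta}) for almost every $z$, and $\int_0^t[\nh^2\zeta]_q^2\,ds$ is finite for $t\in I$. Also $\|\nh^2\zeta(0)\|_2\le C$, by (\ref{varpi}). Integrating the inequality of that lemma in $z$ and taking $\sigma$ small, we obtain
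\[
[\nh\zeta(t)]_q^2+\frac12\int_0^t[\nh^2\zeta]_q^2\,ds\le C+C\int_0^ta^2\big(1+[\nh\zeta]_q^2\big)ds .
\]
Gronwall's inequality and Proposition \ref{shear} finish the proof.
\end{proof}

\subsection{A priori $L^\infty_t(L^q_{\mathbf x})$ estimate on $\nh T$}

\begin{proposition}\label{propT}
We have $\sup_I\|\nh T\|_q+\int_I\|\pz\nh T\|_2^2\,dt\le C$.
\end{proposition}

\begin{proof}
The field $G=\nh T$ is odd in $z$ and solves
\begin{equation}\label{G}
\pt G+U\cdot\nabla G-\pz^2G=-\sum_{j=1}^2G^j\nh v^j-\pz T\,\nh w .
\end{equation}
When $q>6$, (\ref{class}) does not guarantee that $G\in L^q$, so we truncate the test function. For $R>1$ let
\begin{gather*}
\rho=\min\{1+|G|,R\},\qquad\Gamma=\rho^{q-2}G,\qquad
\Psi(s)=\int_0^s\min\{1+\xi,R\}^{q-2}\xi\,d\xi,\\
A=e+\int_\Omega\Psi(|G|),\qquad D^2=\int_\Omega\rho^{q-2}|\pz G|^2 .
\end{gather*}
Then $\Gamma$ is a Lipschitz function of $G$, and
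\[
\pz\Gamma\cdot\pz G\ge\rho^{q-2}|\pz G|^2,\qquad|\pz\Gamma|\le(q-1)\rho^{q-2}|\pz G| .
\]
Since $\min\{1+\xi,R\}\ge\rho\,\xi/|G|$ for $0<\xi\le|G|$, we also have $\Gamma\cdot G\le q\Psi(|G|)$, and hence $\|\rho\|_q^q\le CA$. With $q'=\frac q{q-1}$, H\"older's inequality gives
\begin{equation}\label{Gam}
\|\pz(\Gamma\cdot G)\|_1\le CA^{\frac12}D,\qquad
\|\pz\Gamma\|_{q'}\le C\|\rho\|_q^{\frac q2-1}D\le CA^{\frac12-\frac1q}D .
\end{equation}

Test (\ref{G}) with $\Gamma$, write $v=\zeta-\varpi$, and integrate the last term by parts in $z$:
\[
A'+D^2\le\int_\Omega|\nh\varpi|\,\Gamma\cdot G+\int_\Omega|\nh\zeta|\,\Gamma\cdot G+\int_\Omega T\,\pz(\nh w\cdot\Gamma)=:J_1+J_2+J_3 .
\]
Both $\Gamma$ and $\nh w$ vanish at $z=-h$, and so can be recovered from their $z$-derivatives. Using (\ref{varpi}), (\ref{GNq}) and (\ref{Gam}), we find
\begin{align*}
J_1&\le CA\log(e+[G]_q),\\
J_2&\le C[\nh\zeta]_\infty\sup_z\|\Gamma\cdot G\|_{1,M}\le C[\nh^2\zeta]_q\,A^{\frac12}D,\\
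J_3&\le2\|T\|_\infty\int_{-h}^h\|\pz\nh w\|_{q,M}\,dz\int_{-h}^h\|\pz\Gamma\|_{q',M}\,dz\\
&\le C\big([\nh^2\zeta]_q+[G]_q\big)A^{\frac12-\frac1q}D .
\end{align*}
Since $D\ge\|\pz G\|_2$, Young's inequality leads to
\begin{equation}\label{AR}
A'+\tfrac12\|\pz G\|_2^2\le C\big([\nh^2\zeta]_q^2+\log(e+[G]_q)\big)A+C[G]_q^q ,
\end{equation}
with $C$ independent of $R$. Moreover $A(0)\le C$.

The mixed norm $[G]_q\le C\|T\|_{H^2}$ is bounded on compact subintervals of $I$. By (\ref{AR}), so is $A$, uniformly in $R$. As $R\to\infty$, $A$ therefore increases to a locally bounded function $A_\infty\ge e$, and $[G]_q^q\le C\|G\|_q^q\le CA_\infty$. Integrate (\ref{AR}) and let $R\to\infty$:
\[
A_\infty(t)+\frac12\int_0^t\|\pz G\|_2^2\,ds\le Z(t):=C+C\int_0^t\big(1+[\nh^2\zeta]_q^2\big)A_\infty\log A_\infty\,ds .
\]
Then $(\log\log Z)'\le C(1+[\nh^2\zeta]_q^2)$, and Proposition \ref{propzeta} gives $Z\le C$ on $I$.
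\end{proof}

\subsection{Uniform a priori estimates}

\begin{proposition}\label{uniform}
We have $t_*=\infty$ and
\begin{multline*}
\sup_{0\le t\le\TT}\big(\|v\|_{H^2}+\|T\|_{H^1}+\|T\|_\infty+\|\nh T\|_q\big)\\
+\int_0^\TT\big(\|(\pt v,\nh u,\pz T)\|_{H^1}^2+\|\pt T\|_2^2+\|(\eta,\theta)\|_{H^2}^2\big)dt\le C .
\end{multline*}
\end{proposition}

\begin{proof}
By (\ref{uz}) and Proposition \ref{shear},
\begin{equation}\label{uzz}
\sup_I\|\pz u\|_2^2+\int_I\|\nh\pz u\|_2^2\,dt\le C .
\end{equation}
By (\ref{varpi}) and Proposition \ref{propT}, $[\nh^2\varpi]_q\le C$. It follows that
\begin{equation}\label{H2}
\|v\|_{H^2}\le C(1+\|\nh^2\zeta\|_2),\qquad K\le C(a+[\nh^2\zeta]_q).
\end{equation}
Thus $\int_IK^2\,dt\le C$. Since $\TT$ is arbitrary, Proposition \ref{local} gives $t_*=\infty$.

Taking the squared $L^2$ norm of $\pt T-\pz^2T=-U\cdot\nabla T$, and using Lemma \ref{prod} and Proposition \ref{propT}, we get
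\[
\ddt\|\pz T\|_2^2+\|\pt T\|_2^2+\|\pz^2T\|_2^2=\|U\cdot\nabla T\|_2^2\le CK^2(1+\|\pz T\|_2^2).
\]
With Gronwall's inequality and Proposition \ref{propT}, this proves all the bounds on $T$.

Similarly, $W=(u,\nh\zeta)$ solves $\pt W-\lh W=(\nh T-\pz N,\ \nh F)$. By (\ref{varpi}), Lemma \ref{prod} and (\ref{H2}),
\begin{align*}
\ddt\|\nh W\|_2^2+\|\pt W\|_2^2+\|\lh W\|_2^2&\le C\big(1+\|N\|_{H^1}^2+\|\pt T\|_2^2\big)\\
&\le CK^2(1+\|\nh W\|_2^2)+C\|\pt T\|_2^2 .
\end{align*}
Since $\|\nh W(0)\|_2\le C$, Gronwall's inequality bounds $\nh W$ in $L^\infty(0,\TT;L^2)$, and $\pt W$, $\lh W$ in $L^2(0,\TT;L^2)$. In view of (\ref{H2}) and (\ref{uzz}), the bounds on $v$ and $\nh u$ follow. Equation (\ref{V}) then bounds $\pt v$ in $L^2(0,\TT;L^2)$. The remaining bounds are read off from the identities
\begin{align*}
\nh\pt v&=\pt\nh\zeta-\nh\pt\varpi,&\pz\pt v&=\pt u,\\
\lh\eta&=\lh\nh\cdot\zeta,&\pz^2\eta&=\nh\cdot\pz u+\pz T,\\
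\lh\theta&=\lh\nh^\perp\cdot\zeta,&\pz^2\theta&=\nh^\perp\cdot\pz u,
\end{align*}
whose right-hand sides have all been bounded in $L^2(0,\TT;L^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm}]
\textbf{Global existence.} If $T_0\in H^2$, Propositions \ref{local} and \ref{uniform} give a global strong solution, and (\ref{class}) contains the additional regularity asserted in the theorem.

In general, let $T_{0,n}$ be the mollifications of $T_0$ by a nonnegative radial kernel. They are odd in $z$, converge to $T_0$ in $L^2$, and do not increase $\mathcal Q$. The solutions $(v_n,T_n)$ with data $(v_0,T_{0,n})$ therefore satisfy Proposition \ref{uniform} uniformly in $n$. By Lemma \ref{AL} and a diagonal argument, along a subsequence,
\[
v_n\to v\ \text{ in }C([0,\TT];H^1),\qquad T_n\to T\ \text{ in }C([0,\TT];L^2),
\]
for every $\TT$. In particular $U_n\to U$ in $C([0,\TT];L^2)$. Hence the nonlinear terms $\nabla\cdot(U_n\otimes v_n)$ and $\nabla\cdot(U_nT_n)$ converge in distributions, and by (\ref{wpi}) so does the pressure. The limit has the required symmetries and initial values, and it inherits the bounds of Proposition \ref{uniform} by weak lower semicontinuity. Every term in (\ref{V})--(\ref{T}) is then an integrable function, so the equations hold almost everywhere. Thus $(v,T)$ is a global strong solution.

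\textbf{Continuous dependence on the initial data.} Let $(v_1,T_1)$ and $(v_2,T_2)$ be any two strong solutions on $(0,\TT)$. We write $v,w,U,T,\Phi$ for the differences, so that $v=v_1-v_2$, and so on. Here $C$ may depend on the supremum of $\|v_2\|_{H^2}+\|T_2\|_\infty+\|\nh T_2\|_q$ over $(0,\TT)$.

Test the difference of the momentum equations with $v$. The pressure, the Coriolis term and the transport by $U_1\in H^1$ drop out, and Lemma \ref{aniso} gives
\begin{align*}
\frac12\ddt\|v\|_2^2&+\|\nh v\|_2^2=-\int_\Omega\Phi\,\nh\cdot v-\int_\Omega\big((v\cdot\nh)v_2+w\pz v_2\big)\cdot v\\
&\le C\|T\|_2\|\nh v\|_2+\sup_z\|\nh v_2\|_{2,M}\,[v]_4^2+\sup_z\|w\|_{2,M}\,[\pz v_2]_4[v]_4\\
&\le C\|T\|_2\|v\|_*+C\|v\|_2^{1/2}\|v\|_*^{3/2}.
\end{align*}
In the same way, since $T$ is odd in $z$,
\begin{align*}
\frac12\ddt\|T\|_2^2&+\|\pz T\|_2^2=-\int_\Omega(v\cdot\nh T_2)T+\int_\Omega T_2\,\pz(wT)\\
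&\le C\big([v]_{q^*}[\nh T_2]_q+\|T_2\|_\infty\|\nh v\|_2\big)\|\pz T\|_2\le C\|v\|_*\|\pz T\|_2 .
\end{align*}
By Young's inequality,
\[
\ddt\|v\|_2^2+\|\nh v\|_2^2\le C\|(v,T)\|_2^2,\qquad
\ddt\|T\|_2^2+\|\pz T\|_2^2\le C\|v\|_*^2 .
\]
Add a large multiple of the first inequality to the second. Gronwall's inequality yields
\begin{equation}\label{stab}
\sup_{0\le t\le\TT}\|(v,T)(t)\|_2^2+\int_0^\TT\|(\nh v,\pz T)\|_2^2\,dt\le C\|(v,T)(0)\|_2^2 .
\end{equation}
This proves uniqueness. Every strong solution is therefore the one constructed above, and so the constant in (\ref{stab}) depends only on $h$, $f_0$, $q$, $\TT$ and a bound for $\mathcal Q$.
\end{proof}

\appendix

\section{Local existence for $H^2$ initial data}\label{app}

\begin{proof}[Proof of Proposition \ref{local}]
Let $P_n$ be the Fourier projection onto the frequencies of modulus at most $n$. In (\ref{V})--(\ref{T}), apply $P_n$ to $N+\nh\pi$, to $U\cdot\nabla T$ and to the data. The result is an ordinary differential equation on the space of pairs $(v,T)$ in the range of $P_n$ with $v$ even in $z$, $\nh\cdot\overline v=0$, and $T$ odd in $z$. Neither $P_n$ nor $\pi$ appears in the energy identities below, and (\ref{energy}) holds. We omit the index $n$ in Steps 1--3, where $C=C(h,f_0,q)$, and set
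\[
X=1+\|v\|_{H^2}^2,\qquad Y=1+\|T\|_{H^2}^2,\qquad B=\|\nh v\|_{H^2}^2 .
\]
The symbol $\partial$ stands for $\partial_x$ or $\partial_y$.

\emph{Step 1. The velocity.} Since $\pz w=-\nh\cdot v$,
\[
|\pz^2(U\cdot\nabla v)-U\cdot\nabla\pz u|\le C\big(|\nh v||\pz u|+|u||\nh u|\big).
\]
The integral of the right-hand side against $|\pz u|$ is at most
\[
C\sup_z\|\nh v\|_{2,M}\,[\pz u]_4^2+C\sup_z\|u\|_{4,M}\,\|\nh u\|_2\,[\pz u]_4\le Ca\|\pz u\|_2\|\pz u\|_*,
\]
by Lemma \ref{aniso} and the oddness of $u$. The temperature term contributes $-\int_\Omega\pz T\,\nh\cdot\pz u\le Ca\|\nh\pz u\|_2$. Hence testing with $\pz^4v$ gives
\begin{equation}\label{A1}
\ddt\|\pz u\|_2^2+\|\nh\pz u\|_2^2\le C(h)\,a^2(1+\|\pz u\|_2^2).
\end{equation}
For the horizontal derivatives, Lemma \ref{prod} gives
\begin{align*}
\frac12\ddt\|\partial^2v\|_2^2+\|\nh\partial^2v\|_2^2&=\int_\Omega\partial(N-\nh\Phi)\cdot\partial^3v\\
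&\le C(KX^{1/2}+Y^{1/2})\|\nh\partial^2v\|_2 .
\end{align*}
Together with (\ref{energy}) and (\ref{A1}), this shows that
\begin{equation}\label{A2}
X'+B\le C(K^2X+Y).
\end{equation}

\emph{Step 2. The temperature.} Again by Lemma \ref{prod},
\[
\frac12\ddt\|\pz^2T\|_2^2+\|\pz^3T\|_2^2=\int_\Omega\pz(U\cdot\nabla T)\,\pz^3T\le CKY^{1/2}\|\pz^3T\|_2 .
\]
Since $\nabla\cdot U=0$, we have $\partial^2(U\cdot\nabla T)=U\cdot\nabla\partial^2T+S_1+\pz S_2$, where
\[
S_1=\nh\cdot(T\partial^2v+2\partial T\,\partial v),\qquad S_2=T\partial^2w+2\partial T\,\partial w .
\]
H\"older's inequality, (\ref{GN}) and Lemma \ref{prod} give
\begin{align*}
\int_{-h}^h\|S_1\|_{2,M}\,dz&+\|S_2\|_2\\
&\le C\big(\|T\|_\infty\|\nh^3v\|_2+[\nh^2v]_q[\nh T]_{q^*}+[\nh v]_\infty\|\nh^2T\|_2\big)\\
&\le C\big(\|T\|_\infty B^{1/2}+KY^{1/2}\big).
\end{align*}
As $\partial^2T$ is odd in $z$, $\sup_z\|\partial^2T\|_{2,M}\le C\|\pz\partial^2T\|_2$. Therefore
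\[
\frac12\ddt\|\partial^2T\|_2^2+\|\pz\partial^2T\|_2^2\le C\big(\|T\|_\infty B^{1/2}+KY^{1/2}\big)\|\pz\partial^2T\|_2 .
\]
Summing, and using (\ref{energy}), we obtain
\begin{equation}\label{A3}
Y'+\|\pz T\|_{H^2}^2\le C\big(K^2Y+\|T\|_\infty^2B\big).
\end{equation}

\emph{Step 3. A uniform time interval.} The Galerkin system has no maximum principle. However, $\|T\|_\infty^2\le CY$, so (\ref{A3}) implies $(\log Y)'\le C(K^2+B)$. By (\ref{GN}),
\[
K^2\le C\big(X+Y+X^{2/q}B^{1-2/q}\big).
\]
For a small fixed $\delta>0$, (\ref{A2}) and Young's inequality thus show that $\mathcal E=X+\delta\log Y$ satisfies
\[
\mathcal E'+\tfrac12B\le C(X+Y)^{1+q/2}\le Ce^{C\mathcal E}.
\]
Hence $X$, $Y$ and $\int B\,dt$ are bounded uniformly in $n$ on an interval $[0,\tau]$, where $\tau>0$ can be taken to be a nonincreasing function of $\|(v_0,T_0)\|_{H^2}$. Then (\ref{A3}) bounds $\pz T$ in $L^2(0,\tau;H^2)$. The equations and Lemma \ref{prod} bound $\pt v$ and $\pt T$ in $L^2(0,\tau;H^1)$.

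\emph{Step 4. Passage to the limit.} By Lemma \ref{AL}, a subsequence of $(v_n,T_n)$ converges in $C([0,\tau];W^{1,4})$, and hence uniformly. The nonlinear terms converge in $L^2$, so the limit $(v,T)$ is a solution in the class (\ref{class}). Testing (\ref{T}) with $|T|^{r-2}T$ and letting $r\to\infty$ gives $\|T(t)\|_\infty\le\|T_0\|_\infty$.

Consequently $\|T_n\|_\infty\le1+\|T_0\|_\infty$ on $[0,\tau]$ for large $n$. Let $E=\Lambda X+Y$, with $\Lambda$ so large that $\Lambda$ times (\ref{A2}) absorbs the last term of (\ref{A3}). For large $n$, we obtain
\begin{equation}\label{A4}
E(t)\le E(0)\exp\Big(C_1\int_0^tK^2\,ds\Big),
\end{equation}
where $\Lambda$ and $C_1$ depend only on $h$, $f_0$, $q$ and an upper bound for $\|T_0\|_\infty$. Likewise, (\ref{A1}) gives
\begin{equation}\label{A5}
1+\|\pz u(t)\|_2^2+\int_0^t\|\nh\pz u\|_2^2\,ds\le(1+\|\pz u(0)\|_2^2)\exp\Big(C(h)\int_0^ta^2\,ds\Big).
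\end{equation}
The sequence $\nh v_n$ converges in $L^2(0,\tau;L^2)$ and is bounded in $L^2(0,\tau;H^2)$, so it converges in $L^2(0,\tau;H^1)$. By (\ref{GN}), also $[\nh^2(v_n-v)]_q\to0$ in $L^2(0,\tau)$. Thus $a_n\to a$ and $K_n\to K$ in $L^2(0,\tau)$. Moreover $(v_n,T_n)(t)$ converges weakly in $H^2$ for each $t$, and strongly for $t=0$. Hence (\ref{A4}) and (\ref{A5}) hold for the limit.

\emph{Step 5. Continuation.} Restart the construction at time $\tau$ and repeat, obtaining times $t_k\uparrow t_*$. The maximum principle allows us to keep the same $\Lambda$ and $C_1$. The inequalities (\ref{A4}) and (\ref{A5}) on consecutive intervals combine to give the same inequalities on $[0,t_*)$. This proves (\ref{uz}). If $t_*<\infty$, then $t_{k+1}-t_k\to0$, which forces $E(t_k)\to\infty$. By (\ref{A4}), $\int_0^{t_*}K^2\,dt=\infty$.
\end{proof}

\end{document}
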